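\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\COVER}{\textsc{Cover}\xspace}
\newcommand{\SHRED}{\textsc{Shred}\xspace}
\newcommand{\AUG}{\textsc{Aug}\xspace}

\title{An Optimal Deterministic Online Algorithm for\\ Augmenting Any Fixed Vertex Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online vertex connectivity augmentation, we are given a $k$-vertex-connected
graph on $n$ vertices and a set of additional links with costs. Pairs of vertices
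arrive one at a time, and an algorithm has to buy links so that each pair becomes
joined by $k+1$ internally disjoint paths.

We present a deterministic polynomial-time algorithm with competitive ratio
$O(k^8 \log n)$. Hence, for every fixed $k$, the optimal ratio is
$\Theta(\log n)$, with or without randomization. The best previous bound, due to
Long, Mahabadi and Tarnawski, was $O((k+\log n)\log n)$, which is quadratic in
$\log n$ even when the given graph is a tree. Their deterministic algorithm also
needs time exponential in $k$.

Minimum vertex cuts have no cactus representation and cannot always be uncrossed.
We describe them by their positions on $k$ disjoint paths and design a primal-dual
routine for cuts that are nested up to $k$ exceptional vertices. Cuts that leave
many components become Steiner forest instances, coordinated by the same routine.

As an application, we improve the randomized ratio for online network design with
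vertex connectivity requirements in $\{1,2\}$ from $\tilde O(\log^3 n)$ to
$O(\log^2 n \log\log n)$.
\end{abstract}

\section{Introduction}

Connectivity augmentation is a basic task in survivable network design: an
existing network withstands a certain number of failures, and we want it to
withstand one more at the least cost. When edges fail, the minimum cuts have a
compact description by a cactus~\cite{DKL76}, on which most algorithms rely. When
vertices fail, minimum cuts may be exponentially many, may cross in several ways,
and may split the graph into many pieces~\cite{PY21}. This paper concerns vertex
failures.

\paragraph*{Instances and Objectives.}
An instance consists of a $k$-vertex-connected graph $G=(V,E)$ with $n \ge k+1$
vertices, a set $L$ of \emph{links} (pairs of non-adjacent vertices) with costs
$c \colon L \to \mathbb{R}_{\ge 0}$, and a set of vertex pairs called
\emph{demands}. A set $F \subseteq L$ \emph{serves} a demand $\{s,t\}$ if $G+F$
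contains $k+1$ internally disjoint $s$--$t$ paths. We seek a set serving all
demands whose cost $c(F)$ is minimum, and we denote this minimum by \OPT. We
assume that $L$ serves all demands.

\paragraph*{Online Scenario.}
An online algorithm knows $G$, $L$ and $c$, and learns the demands one at a time.
It has to serve each demand before it sees the next one, and it cannot return a
link. It is \emph{$\rho$-competitive} if its (expected) cost is at most
$\rho\cdot\OPT$ on every instance.

\subsection{Related Work}

Offline, V\'egh~\cite{Veg11} solved the problem exactly when all pairs are demands
and all links are available at unit cost. For arbitrary pairwise requirements of
at most $k$, Chuzhoy and Khanna~\cite{CK12} gave an $O(k^3\log n)$-approximation.

The online Steiner tree and Steiner forest problems have competitive ratio
$\Theta(\log n)$~\cite{IW91,BC97}. Gupta, Krishnaswamy and Ravi~\cite{GKR12} began
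the online study of higher edge connectivity. For the edge version of our problem
on trees they proved the bounds $O(\log^2 n)$ and $\Omega(\log n)$, and Naor,
Umboh and Williamson~\cite{NUW22} closed this gap with a deterministic
$O(\log n)$-competitive algorithm. For $k$-edge-connected graphs, Garg and
Subramanian~\cite{GS26} obtained $O(\log n)$ for unit costs and $O(\log^2 n)$ for
general costs. Garg, Hommelsheim and Lindermayr~\cite{GHL26} improved the latter
to the optimal $O(\log n)$. Hathcock et al.~\cite{HSUZ26} studied a variant in
which individual edge cuts arrive.

\subsection{Previous Work on Online Vertex Connectivity Augmentation}

The online problem was introduced by Long, Mahabadi and Tarnawski~\cite{LMT26},
who achieved the ratio $O((k+\log n)\log n)$. They did so deterministically in
time $\mathrm{poly}(2^k,n)$, and with randomization in expected polynomial time.
They also showed that no ratio polylogarithmic in $n$ and independent of $k$ is
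possible. For fixed $k$, the known lower bound is $\Omega(\log n)$, which leaves a
quadratic gap already for $k=1$.

Their deterministic algorithm passes cuts with few components to an online set
cover algorithm~\cite{AAABN09}, and the other cuts to an online node-weighted
Steiner forest algorithm~\cite{BEV25}. Both of these problems have deterministic
lower bounds of $\Omega(\log^2 n/\log\log n)$~\cite{AAABN09}, so better general
algorithms for them would not close the gap.

\subsection{Our Result}

We determine the competitive ratio for every fixed $k$.

\begin{theorem}\label{thm:main}
Online vertex connectivity augmentation admits a deterministic
$O(k^8\log n)$-competitive algorithm whose running time is polynomial in the input
size, also when $k$ is a part of the input.
\end{theorem}

The matching lower bound was noted for $k=1$ in~\cite{LMT26} and extends to any
$k$. Let $G$ be a clique on $k$ vertices, completely joined to an independent set
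$W$. Two vertices of $W$ are served exactly when the bought links connect them.
The problem thus contains online Steiner tree on $n-k$ vertices, and even
randomized algorithms have ratio $\Omega(\log(n-k))$~\cite{IW91}.

\paragraph*{Challenges.}
The optimal algorithms for edge connectivity~\cite{NUW22,GHL26} split a laminar
family of cuts into chains. A link meets $O(\log n)$ chains, but it reaches the
top of all of them except one. It is therefore enough to lose a constant factor on
links that reach the top of a chain, and a logarithmic factor on the others. Garg
et al.~\cite{GHL26} obtain the laminar family online, by always covering a
minimal uncovered cut.

Three obstacles arise for vertex cuts. First, there is no tree or cycle along
which cuts could be ordered. Second, minimal uncovered cuts are not laminar. For
example, uncrossing fails when a later separator contains a vertex of an earlier
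demand. Third, a separator with many components hosts a Steiner forest instance,
and a single link may be useful in linearly many such instances.

\paragraph*{Our Techniques.}
We group cuts into \emph{cells}, so that each link is relevant to $O(k\log n)$
cells. Within a cell, a cut is described by its positions on $k$ disjoint paths.
We then use minimal uncovered cuts and extreme representative links as
in~\cite{GHL26}, but we do not try to make the cuts laminar. Our primal-dual
routine ignores those earlier cuts that conflict with the current one. In the
analysis, we restrict all cuts to a random set that contains each vertex with
probability $1/(k+1)$, and the cuts that survive are laminar on this set. Similar
sampling appears in the algorithm of Chuzhoy and Khanna~\cite{CK12}; here it is
only a proof device.

For separators with many components, we run a variant of the algorithm of Berman
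and Coulston~\cite{BC97}. It loses a logarithmic factor only on a type of link
that occurs at one separator. The remaining interaction between separators is
expressed by one number per separator, which we control with the same primal-dual
routine.

\paragraph*{Note about the Dependence on $k$.}
We have not optimized the exponent of $k$. Our ratio is asymptotically smaller
than that of~\cite{LMT26} for $k=o(\log^{1/8} n)$. For large $k$ their ratio is
better, and what is new there is a $\mathrm{poly}(k,\log n)$ ratio in
deterministic polynomial time.

\subsection{Preliminaries and Paper Organization}

Logarithms are binary, and $N(S)$ is the set of vertices outside $S$ with a
neighbor in $S$ in the graph $G$. A \emph{cut} is a pair $(A,B)$ of disjoint
non-empty vertex sets. Its \emph{separator} is $Z=V\setminus(A\cup B)$. Its
\emph{elements} are the vertices of $Z$ and the edges of $G$ between $A$ and $B$.
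Every cut has at least $k$ elements, and a cut with exactly $k$ is \emph{tight}.
A link \emph{covers} a pair $(A,B)$ if it has one end in $A$ and the other in $B$.
A cut is \emph{$F$-open} if it is tight and no link of $F$ covers it. By Menger's
theorem, $F$ serves $\{s,t\}$ if and only if no $F$-open cut has $s\in A$ and
$t\in B$.

\begin{lemma}\label{lem:uncross}
If $(A,B)$ and $(A',B')$ are $F$-open, $A\cap A'\neq\emptyset$ and
$B\cap B'\ne\emptyset$, then $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ are
$F$-open.
\end{lemma}

\begin{proof}
Let $\ord(A,B)$ be $n-|A|-|B|$ plus the number of edges of $G+F$ between $A$ and
$B$. It is at least $k$ on every cut, with equality exactly on $F$-open cuts.
Comparing the contributions of each vertex and each edge gives
$\ord(A\cap A',B\cup B')+\ord(A\cup A',B\cap B')\le\ord(A,B)+\ord(A',B')=2k$.
\end{proof}

Fix non-empty sets $S$ and $T$, and suppose that some $F$-open cut satisfies
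$S\subseteq A$ and $T\subseteq B$. By Lemma~\ref{lem:uncross}, there is a
\emph{least} such cut, with inclusion-wise smallest $A$ and largest $B$. A standard
maximum flow computation finds it or reports that there is none.

\paragraph*{Assumption on Costs.}
We buy all links of cost zero at the start and treat them as edges of $G$. We
round the other costs up to integer powers of two, losing a factor of at most $2$.

\paragraph*{Paper Overview.}
Section~\ref{sec:structure} describes the tight cuts of $G$.
Section~\ref{sec:cover} presents the primal-dual routine \COVER, and
Section~\ref{sec:shred} uses it for separators with many components. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:final} and apply it to network design
in Section~\ref{sec:app}.

\section{Structure of Tight Cuts}\label{sec:structure}

In Sections~\ref{sec:structure}--\ref{sec:shred}, we fix a \emph{root} $r\in V$.
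The final algorithm will use $k+1$ roots.

\subsection{Strands}

For each vertex $p\ne r$, we fix $k$ internally disjoint paths $P_1,\dots,P_k$
from $p$ to $r$ in $G$, called the \emph{strands of $p$}. The vertices and edges
of each strand receive \emph{positions} $0,1,2,\dots$ in the order in which they
appear. A \emph{bridge} is a component of the graph obtained from $G$ by deleting
all strand vertices.

The \emph{attachment set} of a vertex $w$ is $\{w\}$ if $w$ lies on a strand, and
$N(K)$ if $w$ lies in a bridge $K$. Let $\lo_i(w)$ and $\hi_i(w)$ be the smallest
and the largest position on $P_i$ of a vertex of this set. If the set avoids
$P_i$, then $\lo_i(w)=\infty$ and $\hi_i(w)=-\infty$.

\begin{lemma}\label{lem:strands}
Let $(A,B)$ be a tight cut with $p\in A$ and $r\in B$.
\begin{enumerate}
\item Each strand $P_i$ contains exactly one element of the cut, at a position
$z_i$. The vertices of $P_i$ before it are in $A$, and those after it are in $B$.
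\item Each bridge is contained in $A$ or in $B$, and has no neighbor in the other
set.
\item The component of $p$ in $G[A]$ is $\{w : \lo_i(w)<z_i \text{ for some } i\}$.
The component of $r$ in $G[B]$ is $\{w : \hi_i(w)>z_i \text{ for some } i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path can leave $A$ or $B$ only through an element of the cut. Thus each strand
contains an element. No two strands share one and there are $k$ elements, which
gives the first claim. It follows that no vertex of a bridge and no edge incident
to a bridge is an element, which gives the second claim. Hence the component of
$p$ in $G[A]$ consists of the strand vertices in $A$ and the bridges adjacent to
them. The same holds for $r$ and $B$, which gives the third claim.
\end{proof}

\subsection{Cells}

A \emph{region} is a set $A$ such that $G[A]$ is connected and $(A,B)$ is tight
for some $B\ni r$. If $(A,B)$ is tight with separator $Z$ and $r\in B$, then every
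component $A'$ of $G[A]$ is a region, because each element of
$(A',V\setminus(A'\cup Z))$ is an element of $(A,B)$. By Lemma~\ref{lem:uncross},
the union of two intersecting regions is a region. Thus the maximal regions
contained in any set $W$ are pairwise disjoint.

These maximal regions can be found in polynomial time. Fix $w\in W$. For each
$w'\in W$, compute the least tight cut $(A,B)$ with $w,w'\in A$ and $r\in B$, if
it exists. The union of those sets $A$ that lie in $W$ is, if non-empty, the
largest first side of a tight cut with $w\in A\subseteq W$ and $r\in B$. The
component of $w$ in this union is the desired region.

\begin{lemma}\label{lem:pivot}
Let $\delta=1/(2k+4)$. Every region $D$ has a vertex $p$ such that all regions
contained in $D\setminus\{p\}$ have at most $(1-\delta)|D|$ vertices.
\end{lemma}

\begin{proof}
Suppose that for each $p\in D$ there is a region $D_p\subseteq D\setminus\{p\}$
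with $|D\setminus D_p|<\delta|D|$. Form a graph on $D$ by joining each $p$ to the
other vertices of $D\setminus D_p$. Its average degree is below $2\delta|D|-2$.
By Tur\'an's theorem, it has an independent set of more than $1/(2\delta)=k+2$
vertices. We thus get distinct $p_0,\dots,p_{k+2}$ with $p_a\in D_{p_b}$ for all
$a\ne b$.

Consider the strands of $p_0$. For each $a\ge1$, fix a tight cut $(D_{p_a},B_a)$
with $r\in B_a$, and let $z^a$ be its vector of positions. Let
$z^*_i=\min_{a\ge 1} z^a_i$. Choose $J\subseteq\{1,\dots,k+2\}$ of size $k$ that
contains an index attaining this minimum for each $i$. By Lemma~\ref{lem:uncross},
the cut $(A^*,B^*)=(\bigcap_{a\in J}D_{p_a},\bigcup_{a\in J}B_a)$ is tight. Its
vector of positions is $z^*$.

Let $a,b\ge1$ be the two indices outside $J$. Then $p_a\in A^*$. As
$p_a\notin D_{p_a}$, Lemma~\ref{lem:strands} gives
$\lo_i(p_a)\ge z^a_i\ge z^*_i$ for all $i$. So $p_a$ lies in a bridge
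$K\subseteq A^*$ with $N(K)\cap A^*=\emptyset$, and therefore $N(K)$ is contained
in the separator of $(A^*,B^*)$. Since $G$ is $k$-connected, $|N(K)|\ge k$. Hence
$N(K)$ consists of all $k$ elements of this cut, and $\lo_i(p_a)=z^*_i$ for all
$i$. The same holds for $p_b$. By Lemma~\ref{lem:strands}, the region $D_{p_a}$
contains both $p_a$ and $p_b$ or neither, a contradiction.
\end{proof}

We now build a rooted forest whose nodes are called \emph{cells}. A cell $\nu$ has
a region $D_\nu$ as its \emph{domain}, and a \emph{pivot} $p_\nu\in D_\nu$ given by
Lemma~\ref{lem:pivot}. The topmost cells correspond to the maximal regions in $V$.
The children of $\nu$ correspond to the maximal regions in
$D_\nu\setminus\{p_\nu\}$. All pivots are distinct, so the forest has at most $n$
cells and is built in polynomial time. It has the following two properties.
\begin{itemize}
\item The cells whose domains contain a given vertex lie on one downward path.
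Their number is at most $h=1+(2k+4)\ln n$.
\item For every region $A$ there is a cell $\nu$ with $p_\nu\in A\subseteq D_\nu$,
called \emph{the cell of $A$}. To find it, descend through the domains containing
$A$ until the pivot belongs to $A$.
\end{itemize}

\subsection{Shredders}

A \emph{shredder} is a set $Z$ of $k$ vertices such that $G-Z$ has at least three
components. Each component $C$ of $G-Z$ satisfies $N(C)=Z$. The facts in this
subsection are in the spirit of Cheriyan and Thurimella~\cite{CT99} and
Jord\'an~\cite{Jor99}; we prove them in the form that we need.

All shredders can be listed in polynomial time~\cite{CT99}. Indeed, take $k$
internally disjoint paths between vertices in two components of $G-Z$. Any third
component is a bridge of these paths, and its neighborhood is $Z$. It thus
suffices to inspect one system of paths for each pair of vertices.

\begin{lemma}\label{lem:simple}
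If the separator of a tight cut $(A,B)$ is not a shredder, then $G[A]$ and $G[B]$
are connected.
\end{lemma}

\begin{proof}
Let $Z$ be the separator, and suppose that $G[A]$ is disconnected. For each of its
components $A'$, the cut $(A',V\setminus(A'\cup Z))$ has at least $k$ elements, so
all edges between $A$ and $B$ start in $A'$. As there are two such components,
these edges do not exist. Hence $|Z|=k$ and $Z$ is a shredder. The argument for
$B$ is the same.
\end{proof}

For a shredder $Z\not\ni r$, let $R_Z$ be the component of $r$ in $G-Z$. The other
components are the \emph{blocks} of $Z$. We fix one largest block $C_Z$ and call
it \emph{heavy}. The remaining blocks are \emph{light}.

\begin{lemma}\label{lem:blocks}
Let $Z\ne Z'$ be shredders avoiding $r$, with intersecting blocks $C$ and $C'$.
Then, possibly after exchanging the roles of $Z$ and $Z'$, all blocks of $Z$ are
contained in $C'$, and $R_{Z'}\subseteq R_Z$.
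\end{lemma}

\begin{proof}
Take the strands of some $p\in C\cap C'$. By Lemma~\ref{lem:strands}, the sets $Z$
and $Z'$ have one vertex on each strand, at positions $z_i$ and $z'_i$. By
symmetry, we may assume that $z_i<z'_i$ for some $i$, so $Z$ has a vertex in $C'$.

Let $D\ne C$ be any other block of $Z$. The strands lie in $C\cup Z\cup R_Z$, so
$D$ avoids $Z'$. As $D$ is connected and adjacent to all of $Z$, we get
$D\subseteq C'$, and hence $Z=N(D)\subseteq C'\cup Z'$. Thus $R_{Z'}$ avoids $Z$,
which gives $R_{Z'}\subseteq R_Z$. It also follows that $z_j\le z'_j$ for all $j$.
So $C$ avoids $Z'$, and $C\subseteq C'$.
\end{proof}

\section{Covering Almost Nested Cuts}\label{sec:cover}

\subsection{Overview}

A \emph{request} $X$ is given by a tight cut $(A,B)$ with $r\in B$ and a vertex
$s_X\in A$, called its \emph{anchor}. We write $A_X$ for the component of $s_X$ in
$G[A]$, $B_X$ for the component of $r$ in $G[B]$, and $Z_X$ for the separator.
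Note that $|Z_X|\le k$.

We view each link as two opposite \emph{arcs} of the same cost, and buying an arc
means buying its link. An arc $(u,v)$ \emph{covers} $X$ if $u\in A_X$ and
$v\in B_X$. A link covers $X$ if one of its arcs does.

The request $X$ belongs to the cell $\nu$ of the region $A_X$. Let $z_i(X)$ be the
positions of its cut on the strands of $p_\nu$. With $\lo_i$ and $\hi_i$ taken for
these strands, Lemma~\ref{lem:strands} gives
\begin{equation}\label{eq:sides}
A_X=\{w:\exists i\ \ \lo_i(w)<z_i(X)\},\qquad
B_X=\{w:\exists i\ \ \hi_i(w)>z_i(X)\}.
\end{equation}

We say that $X$ is
\begin{itemize}
\item \emph{above} a request $M$ if $A_M\subseteq A_X$ and $B_X\subseteq B_M$;
\item \emph{below} $M$ if $A_X\subseteq A_M\cup Z_M$ and $B_M\subseteq B_X\cup Z_X$.
\end{itemize}
A sequence of requests is \emph{almost nested} if $X$ is above or below $M$
whenever $M$ precedes $X$, $A_M\cap A_X\ne\emptyset$ and $s_M\notin Z_X$.
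Repetitions are allowed and count as separate requests.

The routine \COVER receives an almost nested sequence online. No request is
covered by a link that \COVER bought before its arrival. Each request $X$ comes
with a \emph{cap} $\pi_X\in(0,\infty]$, and if $\pi_X=\infty$, then some link of
$L$ covers $X$.

\begin{lemma}\label{lem:cover}
For each request $X$, \COVER sets a dual value $y_X\in[0,\pi_X]$, and it buys a
link covering $X$ unless $y_X=\pi_X<\infty$. For $Y=\sum_X y_X$, the following
hold.
\begin{enumerate}
\item The total cost of \COVER is $O(k^5)\cdot Y$.
\item For every $F^*\subseteq L$, we have $Y\le 2Y_0+O(k^2\log n)\cdot c(F^*)$,
where $Y_0$ is the total dual value of the requests not covered by $F^*$.
\end{enumerate}
\end{lemma}

\subsection{Algorithm COVER}

Let $\Lambda=\lceil 2\log n\rceil+1$ and $\varepsilon=1/(12(k+1)^3)$. A request
$X$ in a cell $\nu$ is processed as follows.
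\begin{enumerate}
\item Let $Y'$ be the total dual value of the earlier requests of $\nu$. Let $g$
be the smallest integer power of two with $g\ge\varepsilon Y'$, or $g=0$ if
$Y'=0$.
\item For each arc $\ell$ covering $X$, let $\load(\ell)$ be the sum of $y_M$ over
the earlier requests $M$ of $\nu$ that are covered by $\ell$ and satisfy
$s_M\notin Z_X$. The \emph{threshold} of $\ell$ is
\[
\theta(\ell)=\min\bigl\{\Lambda\cdot c(\ell),\ \max\{c(\ell),g\}\bigr\}.
\]
\item Let $\sigma$ be the minimum of $\max\{0,\theta(\ell)-\load(\ell)\}$ over
these arcs, or $\infty$ if there are none. Set $y_X=\min\{\sigma,\pi_X\}$. If
$\sigma>\pi_X$, stop.
\item Otherwise $X$ is a \emph{trigger}. Let $\ell_X=(u_X,v_X)$ be an arc attaining
$\sigma$. If $\theta(\ell_X)=\Lambda\cdot c(\ell_X)$, the trigger is \emph{slow}
and has \emph{budget} $b=c(\ell_X)$. Otherwise it is \emph{fast} and has budget
$b=\theta(\ell_X)$. In both cases, $b$ is a power of two and $b\ge c(\ell_X)$.
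\item Using~\eqref{eq:sides}, choose an \emph{inner index} $i$ with
$\lo_i(u_X)<z_i(X)$ and an \emph{outer index} $j$ with $\hi_j(v_X)>z_j(X)$. Buy
$\ell_X$ and the following two arcs:
\begin{itemize}
\item $(u'_X,v'_X)$, minimizing $\lo_i(u)$ among the arcs $(u,v)$ of cost at most
$b$ with $v\in B_X$;
\item $(u''_X,v''_X)$, maximizing $\hi_j(v)$ among the arcs $(u,v)$ of cost at most
$b$ with $u\in A_X$.
\end{itemize}
\end{enumerate}

A trigger $X$ \emph{charges} itself and all requests counted in $\load(\ell_X)$.
The total dual value of the charged requests is at least $\theta(\ell_X)$.

Both parts of the analysis use a random set $U\subseteq V$ that contains each
vertex independently with probability $q=1/(k+1)$. For disjoint sets $S$ and $Z$
with $|S|\le3$ and $|Z|\le k$,
\begin{equation}\label{eq:sample}
\Pr[S\subseteq U \text{ and } Z\cap U=\emptyset]\ \ge\ q^3(1-q)^k\ \ge\ q^3/3 .
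\end{equation}

\subsection{Dual Values Pay for the Links}

The final step of the next proof is the argument behind Tuza's inequality for set
pairs~\cite{Tuz87}.

\begin{lemma}\label{lem:charge}
For each $b$, a request $M$ is charged by at most $\Gamma=6k(k+1)^3$ triggers with
budget $b$.
\end{lemma}

\begin{proof}
These triggers belong to the cell of $M$, so all their sets $A_X$ contain its
pivot. Each of them is above or below $M$, where $M$ is above itself. We group
those above $M$ by their outer index and the others by their inner index. It
suffices to show that each of the $2k$ groups has at most $3/q^3$ members.

For a trigger $X$, let $S_X=\{s_X,v_X,v'_X\}$. This set is disjoint from $Z_X$. We
claim that, for any two triggers $X$ and $T$ of one group,
\begin{equation}\label{eq:conflict}
S_X\cap Z_T\ne\emptyset \quad\text{or}\quad S_T\cap Z_X\ne\emptyset .
\end{equation}
Suppose not, and let $X$ precede $T$. As $s_X\notin Z_T$, the request $T$ is above
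or below $X$. Recall that $\ell_X$ and $\ell_T$ both cover $M$, and that no arc
bought for $X$ covers $T$.

First, let $X$ and $T$ be above $M$, with outer index $j$. Since
$u_T\in A_M\subseteq A_X$, the arc $\ell_T$ was a candidate for $(u''_X,v''_X)$.
Thus $\hi_j(v''_X)\ge\hi_j(v_T)>z_j(T)$, that is, $v''_X\in B_T$. Hence
$u''_X\in A_X\setminus A_T$, and $T$ is not above $X$. So $T$ is below $X$, and
$v_X\in B_X\subseteq B_T\cup Z_T$. As $v_X\notin Z_T$, we get $v_X\in B_T$. But
$u_X\in A_M\subseteq A_T$, so $\ell_X$ covers $T$, a contradiction.

Second, let $X$ and $T$ be below $M$, with inner index $i$. From
$v_X\in B_M\subseteq B_T\cup Z_T$ we get $v_X\in B_T$. Hence
$u_X\in A_X\setminus A_T$, and again $T$ is below $X$. From
$v'_X\in B_X\subseteq B_T\cup Z_T$ we then get $v'_X\in B_T$. Finally,
$v_T\in B_M\subseteq B_X\cup Z_X$ gives $v_T\in B_X$, so $\ell_T$ was a candidate
for $(u'_X,v'_X)$. Thus $\lo_i(u'_X)\le\lo_i(u_T)<z_i(T)$, that is, $u'_X\in A_T$.
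So $(u'_X,v'_X)$ covers $T$, a contradiction.

By~\eqref{eq:conflict}, the events ``$S_X\subseteq U$ and $Z_X\cap U=\emptyset$''
are pairwise disjoint within a group. By~\eqref{eq:sample}, there are at most
$3/q^3$ of them.
\end{proof}

Below, $Y_\nu$ denotes the final total dual value of the requests of a cell $\nu$.

\begin{proof}[Proof of Lemma~\ref{lem:cover}, part 1]
A trigger with budget $b$ costs at most $3b$, and it satisfies
$b\le\theta(\ell_X)\le Y_\nu\le Y$.

Each link is paid for once, so all triggers with budget at most $Y/n^2$ cost at
most $Y$ in total. There are at most $\Lambda$ powers of two in $(Y/n^2,Y]$. For
each such power $b$, Lemma~\ref{lem:charge} bounds the number of slow triggers
with budget $b$ by $\Gamma Y/(\Lambda b)$. These triggers therefore cost at most
$3\Gamma Y$ altogether.

Now consider the fast triggers with budget $b$ in a cell $\nu$, and let $X$ be the
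last one. When $X$ arrives, $Y'\le g/\varepsilon\le b/\varepsilon$. Moreover,
$y_X\le\theta(\ell_X)=b$. Hence the requests charged by these triggers have total
dual value at most $\min\{Y_\nu,2b/\varepsilon\}$. By Lemma~\ref{lem:charge}, the
triggers cost at most $3\Gamma\cdot\min\{Y_\nu,2b/\varepsilon\}$. The sum over all
powers of two $b\le Y_\nu$ is $O(\Gamma\log(1/\varepsilon))\cdot Y_\nu$, which is
$O(k^5)\cdot Y_\nu$. It remains to sum over the cells.
\end{proof}

\subsection{Dual Values are Bounded by the Optimum}

Fix an outcome of $U$. A request $X$ is \emph{clean} if $s_X\in U$ and
$Z_X\cap U=\emptyset$. An arc is \emph{clean} if both its ends are in $U$.

\begin{lemma}\label{lem:load}
For any arc $\ell$ and cell $\nu$, the clean requests of $\nu$ covered by $\ell$
have total dual value at most
$\min\{\Lambda\cdot c(\ell),\ c(\ell)+2\varepsilon Y_\nu\}$.
\end{lemma}

\begin{proof}
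Let $X$ be the last of these requests with $y_X>0$; if there is none, the claim is
trivial. Each earlier clean request $M$ has $s_M\in U$, and so $s_M\notin Z_X$.
The total is thus at most $\load(\ell)+y_X$, computed for $X$. As $y_X>0$, Step~3
ensures that this is at most $\theta(\ell)$. The claim follows from
$g\le2\varepsilon Y_\nu$.
\end{proof}

For clean requests, write $X\sqsubseteq T$ if $A_X\cap U\subseteq A_T$ and
$B_T\cap U\subseteq B_X$. This relation is transitive. Of two clean requests of
one cell, the later one is above or below the earlier one, so they are comparable
under $\sqsubseteq$. In each cell $\nu$ that has clean requests, we fix a greatest
one, $T_\nu$.

Let $(u,v)$ be a clean arc that covers some clean request of $\nu$. Then
$u\in A_{T_\nu}\subseteq D_\nu$. We call the arc \emph{long} in $\nu$ if
$v\in B_{T_\nu}$, and \emph{short} in $\nu$ otherwise.

\begin{lemma}\label{lem:short}
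A clean arc is long in at most $h$ cells and short in at most $k+1$ cells.
\end{lemma}

\begin{proof}
Let the arc be $(u,v)$. All cells in question contain $u$ in their domains, so
they lie on one downward path. This gives the first claim.

Let $\nu$ be the deepest cell in which the arc is short, and let $T=T_\nu$. Then
$u\in A_T$ and $v\notin B_T\cup Z_T$. Let $\mu$ be another cell in which the arc is
short, and let $X$ be a clean request of $\mu$ that it covers. As
$u\in A_X\cap A_T$ and both requests are clean, the later of $X$ and $T$ is above
or below the earlier one. Because $v\in B_X\setminus(B_T\cup Z_T)$, the request
$X$ is not above $T$, and $T$ is not below $X$. In both remaining cases,
$A_X\subseteq A_T\cup Z_T$.

The pivot $p_\mu$ lies in $A_X$. It does not lie in $A_T\subseteq D_\nu$, as $\mu$
is a proper ancestor of $\nu$. Hence $p_\mu\in Z_T$, which leaves at most $k$
choices for $\mu$.
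\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}, part 2]
Let $W$ be the total dual value of the clean requests covered by clean arcs of
$F^*$. If an arc $(u,v)$ of $F^*$ covers $X$, then $\{s_X,u,v\}$ is disjoint from
$Z_X$. So~\eqref{eq:sample} gives $\mathbf{E}[W]\ge q^3(Y-Y_0)/3$.

We now bound $W$ for a fixed $U$. In a cell $\nu$, consider the clean requests
covered by long arcs of $F^*$. If there are any, take a $\sqsubseteq$-least one,
and a long arc $\ell_\nu=(u,v)$ of $F^*$ that covers it. Each of these requests
$X$ satisfies $u\in A_X$ by this choice, and $v\in B_X$ because
$X\sqsubseteq T_\nu$. So $\ell_\nu$ covers all of them. By Lemma~\ref{lem:load},
their total dual value is at most $c(\ell_\nu)+2\varepsilon Y_\nu$.

By the same lemma, a short arc $\ell$ accounts for at most $\Lambda\cdot c(\ell)$
in a cell. Let $c_U$ be the total cost of the clean arcs of $F^*$. Summing over the
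cells and using Lemma~\ref{lem:short}, we obtain
\[
W\le2\varepsilon Y+\bigl(h+(k+1)\Lambda\bigr)\cdot c_U .
\]
As $\mathbf{E}[c_U]=2q^2c(F^*)$ and $\varepsilon=q^3/12$, taking expectations yields
\[
Y-Y_0\le Y/2+6(k+1)\bigl(h+(k+1)\Lambda\bigr)\cdot c(F^*).
\]
The claim follows from $h=O(k\log n)$ and $\Lambda=O(\log n)$.
\end{proof}

\section{Handling Shredders}\label{sec:shred}

We now describe the routine \SHRED. It ensures that no shredder avoiding $r$
separates a demand in the augmented graph.

For such a shredder $Z$, let $Q_Z$ be the multigraph whose nodes are the components
of $G-Z$ and whose edges are the links between different components. An edge has
length $0$ if it has been bought, and its length is its cost otherwise. We write
$\dist$ for the current distance in $Q_Z$. Any feasible solution connects in $Q_Z$
the two components containing the vertices of a demand disjoint from $Z$.

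\subsection{Algorithm SHRED}

\SHRED runs its own copy of \COVER. For each $Z$, it uses the request $X_Z$ given
by the cut $(C_Z,V\setminus(C_Z\cup Z))$ and an arbitrary anchor in $C_Z$. Thus
$A_{X_Z}=C_Z$ and $B_{X_Z}=R_Z$. By Lemma~\ref{lem:blocks}, every sequence of such
requests is almost nested. Let $y_Z$ be the total dual value given so far to
copies of $X_Z$.

For each $Z$ and each integer $i$, some nodes of $Q_Z$ are \emph{centers of level
$i$}. Initially, $R_Z$ is the only center of each level. On a demand $\{s,t\}$,
\SHRED considers each shredder $Z\not\ni r$ for which $s$ and $t$ lie in different
components $C_s$ and $C_t$ of $G-Z$, and performs two steps.
\begin{enumerate}
\item Let $d=\dist(C_s,C_t)$. If $y_Z<d$ and no bought link joins $C_Z$ to $R_Z$,
pass $X_Z$ to \COVER with cap $d-y_Z$.
\item Recompute $d$. If $d>0$, let $i=\lfloor\log d\rfloor$ and perform a
\emph{connection of level $i$}, using the distances at this moment. Buy a shortest
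path between $C_s$ and $C_t$. For each $C\in\{C_s,C_t\}$, if some center of level
$i$ is at distance less than $2^i/4$ from $C$, buy a shortest path from $C$ to one
such center. Otherwise, make $C$ a center of level $i$.
\end{enumerate}
Afterwards, $Z$ does not separate $s$ from $t$ in the augmented graph. Step~1
guarantees that at the start of a connection of level $i$,
\begin{equation}\label{eq:paid}
\text{a bought link joins $C_Z$ to $R_Z$,}\quad\text{or}\quad y_Z\ge2^i .
\end{equation}

\subsection{Competitive Ratio of SHRED}

Fix an optimal solution $F^*$. Its edges in $Q_Z$ are of three types. An
\emph{inner edge} joins two blocks, a \emph{light spoke} joins a light block to
$R_Z$, and a \emph{heavy spoke} joins $C_Z$ to $R_Z$. Let $I_Z$ and $J_Z$ be the
total costs of its inner edges and of its light spokes, respectively.

\begin{lemma}\label{lem:types}
We have $\sum_Z I_Z\le\OPT$ and $\sum_Z J_Z\le2\log n\cdot\OPT$.
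\end{lemma}

\begin{proof}
Suppose that a link $uv$ is an inner edge for two shredders $Z$ and $Z'$. Their
blocks containing $u$ intersect. By Lemma~\ref{lem:blocks}, we may assume that all
blocks of $Z$ lie in one block of $Z'$. This block contains both $u$ and $v$, a
contradiction.

If a vertex lies in light blocks of two shredders, then one of these blocks
contains the other together with a heavy block disjoint from it, again by
Lemma~\ref{lem:blocks}. It is therefore at least twice as large. Light blocks have
at most $n/2$ vertices, so a vertex lies in at most $\log n$ of them. Hence a link
is a light spoke at most $2\log n$ times.
\end{proof}

\begin{lemma}\label{lem:local}
The connections for a shredder $Z$ cost $O(\log n\cdot I_Z+J_Z+y_Z)$ in total,
where $y_Z$ is taken at the end of the input.
\end{lemma}

\begin{proof}
A connection of level $i$ costs less than $3\cdot2^i$. It associates a center of
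level $i$ with each of $C_s$ and $C_t$, possibly the node itself. These two centers
are at positive distance before the connection and at distance zero after it. The
connections of level $i$ thus form a forest on the centers of this level, and
their number is at most the number of centers other than $R_Z$.

Group the blocks of $Z$ into the components formed by the inner edges of $F^*$.
For such a group $K$, let $c_K$ be the cost of its inner edges, and let $m_i$ be
the number of centers of level $i$ in $K$. It suffices to bound $\sum_i2^im_i$ for
each group.

Centers of level $i$ are at distance at least $2^i/4$ from each other with respect
to the original costs. A closed walk of cost at most $2c_K$ visits all of $K$.
Hence $m_i\ge2$ implies $2^im_i\le8c_K$. For levels with $2^i\le8c_K$, we thus have
$2^im_i\le\min\{2^in,\,8c_K\}$, and these levels contribute $O(\log n)\cdot c_K$.

Now let $2^i>8c_K$, so that $m_i\le1$. Suppose that a block $C\in K$ becomes a
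center of level $i$. The other node of that connection is at distance at least
$2^i>c_K$ from $C$, so it is outside $K$. As $F^*$ connects these two nodes, it has
a spoke incident to $K$. Moreover, $\dist(C,R_Z)\ge2^i/4$ at the start of the
connection. There are two cases.
\begin{itemize}
\item If $K$ has a light spoke $e$, then $2^i/4\le c_K+c(e)$, and so $2^i<8c(e)$.
All such levels contribute at most $16c(e)$.
\item Otherwise $K$ has a heavy spoke, so $C_Z\in K$. No bought link joined $C_Z$
to $R_Z$, as this would give $\dist(C,R_Z)\le c_K<2^i/4$. By~\eqref{eq:paid},
$2^i\le y_Z$. All such levels contribute at most $2y_Z$.
\end{itemize}
Different groups have different spokes, and only one group contains $C_Z$. Summing
over the groups concludes the proof.
\end{proof}

\begin{lemma}\label{lem:shred}
The total cost of \SHRED, including its copy of \COVER, is
$O(k^7\log n)\cdot\OPT$.
\end{lemma}

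\begin{proof}
The value $y_Z$ never exceeds the largest distance $d$ computed for $Z$ in Step~1.
If $F^*$ does not cover $X_Z$, then it has no heavy spoke in $Q_Z$, and all these
distances are at most $I_Z+J_Z$. By Lemma~\ref{lem:types}, the quantity $Y_0$ of
Lemma~\ref{lem:cover} is therefore $O(\log n)\cdot\OPT$. Hence
$Y=\sum_Zy_Z=O(k^2\log n)\cdot\OPT$, and \COVER pays $O(k^7\log n)\cdot\OPT$. By
Lemmas~\ref{lem:types} and~\ref{lem:local}, the connections cost
$O(\log n)\cdot\OPT+O(Y)$.
\end{proof}

\section{Handling All Cuts}\label{sec:final}

Our final algorithm \AUG fixes $k+1$ distinct roots. For each root $r$, it builds
the cells and maintains a copy $\SHRED_r$ of \SHRED and a separate copy
$\COVER_r$ of \COVER. Let $F$ denote the set of all links bought so far. On a
demand $\{s,t\}$, the algorithm proceeds as follows.
\begin{enumerate}
\item Pass the demand to $\SHRED_r$ for every root $r$.
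\item For every root $r$ and both choices $(s',t')\in\{(s,t),(t,s)\}$, repeat the
following while some $F$-open cut $(A,B)$ satisfies $s'\in A$ and $t',r\in B$. Take
the least such cut, and pass it to $\COVER_r$ with anchor $s'$ and cap $\infty$.
\end{enumerate}
The cuts in Step~2 are chosen as in the edge connectivity algorithm
of~\cite{GHL26}. They need not be laminar here, but they have the weaker property
that \COVER requires.

\begin{lemma}\label{lem:nested}
If a request $X$ arises from a cut $(A,B)$ in Step~2, then $A_X=A$ and $B_X=B$.
The sequence passed to each $\COVER_r$ is almost nested.
\end{lemma}

\begin{proof}
Suppose that the separator of $(A,B)$ is a shredder. Then it has $k$ vertices, so
no edge of $G+F$ joins $A$ to $B$. As it avoids $r$, this contradicts Step~1. The
first claim now follows from Lemma~\ref{lem:simple}.

Let $M$ precede $X$, with $A_M\cap A_X\ne\emptyset$ and $s_M\notin Z_X$. Let $F$ be
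the set of links bought when $M$ was chosen. Both $(A_M,B_M)$ and $(A_X,B_X)$ are
$F$-open, and $r\in B_M\cap B_X$.

If $s_M\in A_X$, then $(A_M\cap A_X,B_M\cup B_X)$ is $F$-open by
Lemma~\ref{lem:uncross}. It is one of the cuts among which $M$ was least. Thus
$A_M\subseteq A_X$ and $B_X\subseteq B_M$, that is, $X$ is above $M$.

Otherwise $s_M\in B_X$. Suppose that $A_X\cap B_M\ne\emptyset$. Applying
Lemma~\ref{lem:uncross} to $(A_M,B_M)$ and $(B_X,A_X)$ shows that
$(A_M\cap B_X,B_M\cup A_X)$ is $F$-open. As $M$ was least, $A_M\subseteq B_X$,
which contradicts $A_M\cap A_X\ne\emptyset$. Hence $A_X\cap B_M=\emptyset$. By the
first claim, this means that $X$ is below $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nested}, each request in Step~2 is a tight cut separating a
demand, so every feasible solution covers it. \COVER buys a new link for each such
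request, and thus Step~2 has at most $|L|$ iterations over the whole input.

Suppose that an $F$-open cut still separates $s$ from $t$ after Step~2. Its
separator misses one of the $k+1$ roots, and we may name its sides so that this
root is in $B$. The cut was open throughout Step~2, so the corresponding loop
could not have ended. Hence \AUG serves every demand.

By Lemma~\ref{lem:cover} with $Y_0=0$, each $\COVER_r$ pays
$O(k^7\log n)\cdot\OPT$. By Lemma~\ref{lem:shred}, so does each $\SHRED_r$. The sum
over the $k+1$ roots is $O(k^8\log n)\cdot\OPT$.

The strands, cells and shredders are computed in polynomial time. Each demand
causes polynomially many requests, maximum flow computations and shortest path
computations. All thresholds, finite caps and dual values are integer multiples of
the smallest link cost, so they have polynomial bit length. The running time is
therefore polynomial.
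\end{proof}

\section{Application to Online Survivable Network Design}\label{sec:app}

In online network design with vertex connectivity requirements in $\{1,2\}$, we
are given a connected graph with edge costs, and no edge is provided for free.
Each demand asks for one or two internally disjoint paths. Long et
al.~\cite{LMT26} obtained a randomized ratio of $\tilde O(\log^3 n)$, by a
reduction to augmentation with $k=1$ that follows~\cite{GKR12}. The same reduction
now gives a better bound.

\begin{corollary}
Online network design with vertex connectivity requirements in $\{1,2\}$ admits a
randomized polynomial-time $O(\log^2 n\log\log n)$-competitive algorithm against
an oblivious adversary.
\end{corollary}

\begin{proof}
For a spanning tree $T$ and an edge $e$, let $T_e$ be the path in $T$ between the
ends of $e$. One can sample $T$ in polynomial time so that
$\mathbf{E}[c(T_e)]=O(\log n\log\log n)\cdot c(e)$ for every edge
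$e$~\cite{AN19,AKPW95}. We run \AUG on $T$, where each edge $e\notin T$ is a link
of cost $c(e)+c(T_e)$. For each demand we buy its path in $T$, and if its
requirement is $2$, we also pass it to \AUG. Whenever \AUG buys $e$, we buy $e$ and
$T_e$.

Two internally disjoint paths in $T+F$ form a cycle. Each tree edge of this cycle
lies on $T_e$ for some $e\in F$, so our solution is feasible. Let $E^*$ be an
optimal solution, and let $c^*=\sum_{e\in E^*}(c(e)+c(T_e))$. The tree paths of
all demands lie in $\bigcup_{e\in E^*}T_e$, and $E^*\setminus T$ is a feasible
augmentation of cost at most $c^*$. We thus pay $O(\log n)\cdot c^*$, and
$\mathbf{E}[c^*]=O(\log n\log\log n)\cdot c(E^*)$.
\end{proof}

\section{Final Remarks}

For every fixed $k$, online augmentation of vertex connectivity has the same
competitive ratio as that of edge connectivity, up to a constant factor. The right
dependence on $k$ remains open; some dependence is unavoidable~\cite{LMT26}. Our
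largest loss occurs in Lemma~\ref{lem:charge}. A deterministic polynomial-time
algorithm with ratio $O(k\log n)$ would subsume both our bound and that
of~\cite{LMT26}, and would fully answer the question on online derandomization
raised there.

\end{document}
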